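\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{claim}{Claim}

\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\sep}{\leq_{\mathrm s}}
\newcommand{\PF}{\mathfrak P}
\newcommand{\cc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\BB}{\mathbb B}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\At}{\mathrm{At}}
\newcommand{\ax}[1]{\ensuremath{\mathsf{#1}}}

\begin{document}

\title[Automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ and the $P$-ideal dichotomy]{Nontrivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ \\ and the $P$-ideal dichotomy}
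\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E35, 03E57, 06E05, 54D40}
\keywords{automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$, $P$-ideal dichotomy, forcing axioms, Parovi\v{c}enko's theorem, countably separated gaps}

\begin{abstract}
We show, relative to a supercompact cardinal, that the $P$-ideal dichotomy together with $\mathfrak p=\mathfrak c=\aleph_2$ does not make the automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ trivial. In fact a strong fragment of the Proper Forcing Axiom is consistent with a Parovi\v{c}enko-type characterization of this algebra. In our model every ground model automorphism has $2^{\mathfrak c}$ nowhere trivial extensions, the automorphism group is simple and transitive on $P_{\mathfrak c}$-points, and $\omega^*$ maps onto its square. The same characterization can be forced by a ccc poset, with arbitrarily large continuum.
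\end{abstract}

\maketitle

\section{Introduction}

Many consequences of the Proper Forcing Axiom follow from one of two principles, the Open Coloring Axiom (\ax{OCA}) and the $P$-ideal dichotomy (\ax{PID}). The first implies that every automorphism of $\mathcal P(\w)/\mathrm{Fin}$ is trivial. The second is consistent with \ax{CH}, but it recovers much of the strength of \ax{PFA} once a hypothesis such as $\mathfrak p>\aleph_1$ is added \cite{T2,RT}. We prove that the rigidity of $\mathcal P(\w)/\mathrm{Fin}$ cannot be recovered in this way. Under these axioms the algebra can still behave much as it does under \ax{CH}.

\begin{maintheorem}
Let $\kappa$ be supercompact. There is a proper forcing extension satisfying \ax{PID}, $\ax{MA}(\sigma\text{-centered})$ and $\cc=\kappa=\aleph_2$, in which:
\begin{enumerate}
\item Every automorphism of $\mathcal P(\w)/\mathrm{Fin}$ from the ground model extends to $2^\cc$ nowhere trivial automorphisms.
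\item Any $P_\cc$-point is sent to any other by an autohomeomorphism of $\w^*$.
\item The automorphism group of $\mathcal P(\w)/\mathrm{Fin}$ is simple.
\item The space $\w^*$ maps continuously onto $\w^*\times\w^*$, and the measure algebra embeds in $\mathcal P(\w)/\mathrm{Fin}$.
\end{enumerate}
If we assume only that $\kappa=\kappa^{<\kappa}$ is uncountable and $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$, then $(1)$--$(4)$ hold in a ccc extension satisfying $\ax{MA}(\sigma\text{-centered})$ and $\cc=\kappa$.
\end{maintheorem}

The principle \ax{PID} says that if $\mathcal I$ is a $P$-ideal of countable subsets of a set $S$, then either some uncountable subset of $S$ has all its countable subsets in $\mathcal I$, or $S$ is a countable union of sets having no infinite subset in $\mathcal I$ \cite{T1}. It has large cardinal strength. Our model satisfies much more than \ax{PID}. It satisfies the forcing axiom for all proper posets that add no reals, and hence Moore's Mapping Reflection Principle \cite{Moore}. It also satisfies the forcing axiom for the Y-proper posets of Chodounsk\'y and Zapletal \cite{CZ}, who showed that this last axiom does not imply \ax{OCA}.

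Each of $(1)$--$(4)$ fails under \ax{PFA}. For the first two this follows from the triviality of all automorphisms \cite{SS1,Vel,DFV}. For $(3)$ see \cite{vD}, and for $(4)$ see \cite{Just,Farah,DH1}. Brian and Dow \cite{BD1} ask which familiar axioms imply that all automorphisms are trivial. The main theorem rules out the most prominent candidate besides \ax{OCA}.

Several parts of the theorem have predecessors without \ax{PID}. Martin's Axiom with $\neg\ax{CH}$ is known to be consistent with a nowhere trivial automorphism \cite{SS3}, with $(2)$ \cite{St1}, and with $(4)$ \cite{BFZ}. Closest in method is the work on Cohen models. After $\aleph_2$ Cohen reals are added to a model of \ax{CH}, ground model automorphisms extend \cite{SS2}, the automorphism group is simple \cite{Fuchino}, and $\mathcal P(\w)/\mathrm{Fin}$ has an algebraic characterization \cite{St2,DH2}. Dow and Hart \cite{DH2} ask for similar results in other models of $\neg\ax{CH}$. Our starting point is the theorem of Brian and Dow \cite{BD2} that ground model automorphisms extend after $\kappa$ Cohen reals are added, given \ax{CH} and a sage Davies tree of regular length $\kappa$. We need neither hypothesis, but our extensions are not Cohen extensions, and we do not address their questions about the Cohen and random models themselves.

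The Cohen model arguments depend on subalgebras $\A$ over which every $x$ has a countably generated cut: countably many members of $\A$ determine what lies below $x$ and what lies above it. This is unavailable when $\mathfrak p>\aleph_1$. For example, a pseudo-intersection of an ultrafilter from an intermediate model has an uncountably generated cut over that model.

We ask instead that cuts be countably \emph{separated}. That is, there should be a countable set $\Sigma\sub\A$ such that whenever $a\leq x\leq a'$ with $a,a'\in\A$, some $c\in\Sigma$ satisfies $a\leq c\leq a'$. The element $c$ need not be comparable with $x$. Many posets preserve this property, including those used to force \ax{PID}. The price is that adjoining a single element to $\A$ can destroy it, so automorphisms can no longer be extended one real at a time. Our main tool is a ccc poset that embeds an entire extension of $\mathcal P(\w)/\mathrm{Fin}$ at once, in such a way that all cuts over its image are countably separated.

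This poset is constructed in Section 2. In Section 3 we prove an iteration theorem, and use it to force a characterization of $\mathcal P(\w)/\mathrm{Fin}$ that reduces to Parovi\v{c}enko's \cite{Par} when $\cc=\aleph_1$. Section 4 derives $(1)$--$(4)$ from the characterization, with no further forcing.

\section{Separating subalgebras after forcing}

Write $\PF$ for $\mathcal P(\w)/\mathrm{Fin}$ and $[X]$ for the class of $X\sub\w$. If $V\sub W$ are models, we regard $\PF^V$ as a subalgebra of $\PF^W$.

A \emph{partition} of a Boolean algebra is a finite tuple $b=\langle b_i:i<k\rangle$ of disjoint elements, possibly $0$, with join $1$. Tuples are ordered coordinatewise. Note that every tuple with join $1$ lies above a partition in the subalgebra it generates.

A subalgebra $\A$ of $\B$ is \emph{separating}, written $\A\sep\B$, if for every partition $b$ of $\B$ there is a countable set $\Sigma$ of partitions of $\A$ such that
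\[
\text{every } a\in\A^k \text{ with } b\leq a \text{ satisfies } c\leq a \text{ for some } c\in\Sigma.
\]
We call $\Sigma$ a \emph{witness} for $b$. For $k=2$ this is the property described in the introduction. For larger $k$ it is a relative form of countable separation for the multiple gaps of Avil\'es and Todor\v{c}evi\'c \cite{AT}. An embedding is \emph{separating} if its range is. For fixed algebras, $\A\sep\B$ remains true in every outer model.

If $\A$ is a subalgebra of both $\B$ and $\D$, then $\B\otimes_\A\D$ denotes their free product amalgamated over $\A$ (see \cite[\S 11]{Kop}). It is generated by $\B$ and $\D$. For $b\in\B$ and $d\in\D$, we have $b\wedge d=0$ if and only if there is $a\in\A$ with $b\leq a$ and $a\wedge d=0$.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item The relation $\sep$ is transitive. If $\A\sub\B\sub\D$ and $\A\sep\D$, then $\A\sep\B$. Countable subalgebras are separating. If $\A\sep\B$ and $\A'\sep\B'$, then $\A\times\A'\sep\B\times\B'$.
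\item The union of a countable chain of separating subalgebras is separating. If $\A$ is separating in every member of a chain of algebras, then it is separating in their union.
\item If $\A\sep\B$ and $\A\sub\D$, then $\D\sep\B\otimes_\A\D$.
\item Let $\A\sub\B$, let $z_0,z_1,\dots\in\A$ be disjoint, and let $I$ denote the ideal they generate in either algebra. Then $\A\sep\B$ if and only if $\A/I\sep\B/I$ and $\A\rest z_n\sep\B\rest z_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts $(1)$ and $(2)$ follow directly from the definition.

For $(3)$, any partition $e$ of the amalgam has the form $e_i=\bigvee_l (b_l\wedge d_{l,i})$, where $b$ is a partition of $\B$ and $\langle d_{l,i}:i<k\rangle$ is a partition of $\D$ for each $l$. Let $\Sigma$ be a witness for $b$. Suppose $e\leq u\in\D^k$. Then $b_l\wedge(d_{l,i}- u_i)=0$, so there are $a_l\in\A$ with $b_l\leq a_l$ and $a_l\wedge d_{l,i}\leq u_i$ for all $i$. Choose $c\in\Sigma$ below $a$. Then $\langle\bigvee_l (c_l\wedge d_{l,i}):i<k\rangle$ is a partition of $\D$ below $u$, and it depends only on $c$.

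For $(4)$, first assume $\A\sep\B$. A partition of $\B\rest z_n$ becomes a partition of $\B$ when $-z_n$ is added to one entry, and this gives $\A\rest z_n\sep\B\rest z_n$. A partition of $\B/I$ lifts to a partition $b$ of $\B$. A tuple above $b$ modulo $I$ lies above $b$ once some $z_0\vee\dots\vee z_n$ is added to every entry, and this gives $\A/I\sep\B/I$.

Conversely, given a partition $b$ of $\B$, lift each member of a witness for $b/I$ to a partition of $\A$. If $b\leq a\in\A^k$, then one of these lifts is below $a$ outside some $z_0\vee\dots\vee z_n$. Below each $z_m$ with $m\leq n$, replace it by a suitable member of a witness for $b\wedge z_m$. The result is below $a$, and there are only countably many possible results.
\end{proof}

Call a poset \emph{separating} if it forces $\PF^V\sep\PF^{V[G]}$. Recall from \cite{CZ} that $\QQ$ is \emph{Y-proper} if, for every countable $M\prec H_\chi$ containing $\QQ$, every condition in $M$ has an $M$-generic extension $q$ with the following property. For each $r\leq q$, some filter on $\mathrm{RO}(\QQ)$ that belongs to $M$ contains every member of $\mathrm{RO}(\QQ)\cap M$ above $r$.

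\begin{lemma}\label{lem:examples}
A poset is separating if it adds no reals, or is Y-proper, or is $\sigma$-$k$-linked for every $k$. In particular, $\sigma$-centered posets are separating.
\end{lemma}
\begin{proof}
The first case is trivial. Let $\langle\dot X_i:i<k\rangle$ name a partition of $\w$. In the other two cases, $V[G]$ contains a countable family of ground model $k$-linked sets $L\sub\mathrm{RO}(\QQ)$ with the following property. If $X_i\sub A_i\in V$ for all $i$, then one $L$ contains all the values $\|m\notin\dot X_i\|$ with $i<k$ and $m\notin A_i$. (Use the upward closures of the linked pieces, or the filters in $M$.) Let $C^L_i=\{m:\|m\notin\dot X_i\|\notin L\}$. These sets cover $\w$ because $L$ is $k$-linked, and $C^L_i\sub A_i$ for $L$ as above.
\end{proof}

\begin{theorem}\label{thm:embed}
Suppose $\PF\sep\E$. There is a ccc poset $\QQ(\E)$ of size $|\E|$ that adds a separating embedding $\E\to\PF^{V[G]}$ equal to the identity on $\PF^V$. In particular, $\QQ(\E)$ is separating.
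\end{theorem}
\begin{proof}
Let $F$ be a finite subalgebra of $\E$, with set of atoms $\At(F)$. A \emph{guide} for $F$ is a function $A:\At(F)\to\mathcal P(\w)$ such that $e\leq[A(e)]$ for every $e$ and $\bigcup_eA(e)=\w$. If $R$ is a subalgebra of $F$, then $A^R(r)=\bigcup_{e\leq r}A(e)$ defines a guide for $R$. Since $\PF\sep\E$, we can fix for each finite $R$ a countable set $\Sigma_R$ of partitions of $\w$, indexed by $\At(R)$, such that every guide for $R$ contains a member of $\Sigma_R$ coordinatewise. (Take all partitions of $\w$ that represent a member of a witness for $\At(R)$.)

A condition is a tuple $p=(F_p,A_p,n_p,s_p)$, where $F_p$ is a finite subalgebra of $\E$, $A_p$ is a guide for it, $n_p\in\w$, and $s_p:F_p\times n_p\to2$ is arbitrary. Given a subalgebra $R\sub F_p$ and $m<n_p$, say that $p$ \emph{selects} $r\in\At(R)$ at $m$ if
\[
s_p(d,m)=1\ \Leftrightarrow\ r\leq d\qquad\text{for all }d\in R.
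\]
Put $q\leq p$ if $F_q\supseteq F_p$, $n_q\geq n_p$, $s_q\supseteq s_p$, and
\begin{itemize}
\item[$\circ$] at each $m\in[n_p,n_q)$, $q$ selects some $e\in\At(F_p)$ with $m\in A_p(e)$;
\item[$\circ$] $A_q^{F_p}(e)\setminus n_q\sub A_p(e)$ for all $e\in\At(F_p)$.
\end{itemize}
This relation is transitive. We can always increase $n_p$. We can also enlarge $F_p$, giving each new atom the set assigned to the old atom above it.

For generic $G$ and $d\in\E$, let $y_d=\{m:s_p(d,m)=1\text{ for some }p\in G\}$. The map $d\mapsto[y_d]$ is a homomorphism, because for $p\in G$ an atom of $F_p$ is selected at every $m\geq n_p$. It is injective by genericity, because every $A_p(e)$ is infinite. Suppose $B\sub\w$ is in $V$ and $[B]\in F_p$. Replace each $A_p(e)$ by $A_p(e)\cap B$ if $e\leq[B]$, and by $A_p(e)\setminus B$ otherwise. The new sets still lie above their atoms, so they cover $\w\setminus n$ for some $n\geq n_p$. Lengthen $p$ to $n$ and add $\{0,\dots,n-1\}$ to each new set. This gives an extension forcing $y_{[B]}=^*B$. Thus the embedding is the identity on $\PF^V$.

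\begin{claim}
Let $p,q$ be conditions with $n_p\leq n_q$, let $R=F_p\cap F_q$, and suppose $s_p$ and $s_q$ agree on $R\times n_p$. Suppose also that:
\begin{itemize}
\item[$\circ$] for each $l\in[n_p,n_q)$ we are given $e_l\in\At(F_p)$ with $l\in A_p(e_l)$, and $q$ selects at $l$ the atom of $R$ above $e_l$;
\item[$\circ$] for each $l\geq n_q$ there is $r\in\At(R)$ with $l\in A_p^R(r)\cap A_q^R(r)$.
\end{itemize}
Then $p$ and $q$ have a common extension that selects $e_l$ at each $l\in[n_p,n_q)$.
\end{claim}
\noindent\emph{Proof of claim:}
Let $F$ be generated by $F_p\cup F_q$. Its atoms are the nonzero elements $e\wedge e'$ with $e\in\At(F_p)$ and $e'\in\At(F_q)$. Since $e\wedge e'\leq[A_p(e)\cap A_q(e')]$, the corresponding sets cover $\w\setminus n$ for some $n\geq n_q$. So $A(e\wedge e')=(A_p(e)\cap A_q(e'))\cup n$ is a guide for $F$.

Extend $s_p\cup s_q$ to $F\times n$ as follows. At $l\in[n_p,n_q)$ select $e_l$. At $l\in[n_q,n)$ take $r$ as in the hypothesis, and select atoms $e\leq r$ of $F_p$ and $e'\leq r$ of $F_q$ with $l\in A_p(e)\cap A_q(e')$. These two instructions agree on $F_p\cap F_q=R$, and it does not matter whether $e\wedge e'=0$. Assign all remaining values arbitrarily.
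\hfill{\tiny$\square$}

\medskip

Any uncountable set of conditions contains two whose algebras meet in the root $R$ of a $\Delta$-system, which have the same $n$ and the same $s\rest(R\times n)$, and whose induced guides for $R$ contain the same member of $\Sigma_R$. They are compatible by the claim, so the poset is ccc.

It remains to show that the embedding is separating. Let $\langle\dot X_i:i<k\rangle$ name a partition of $\w$. Let $N\prec H_\chi$ be countable and contain this name, $\E$, and the map $R\mapsto\Sigma_R$. We show that the partitions of $\E$ lying in $N$ provide a witness. So suppose that $d\in\E^k$ and $p$ forces $\dot X_i\sub^*\dot y_{d_i}$ for all $i$. Extending $p$, we may assume that $d_i\in F_p$ and $p\Vdash\dot X_i\setminus n_p\sub\dot y_{d_i}$.

Let $R=F_p\cap N$, and fix $C\in\Sigma_R$ contained in $A_p^R$. Note that $R\in N$ and $\Sigma_R\sub N$. Let $\mathcal G$ be the set of guides for $R$ that contain $C$. This set belongs to $N$ and is closed under finite intersections. For $D\in\mathcal G$ let $p_D=(R,D,n_p,s_p\rest(R\times n_p))$. For $m\geq n_p$, $r\in\At(R)$ and $D\in\mathcal G$ with $m\in D(r)$, put
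\[
J(m,r,D)=\{i<k:\text{some }q\leq p_D\text{ selects $r$ at $m$ and forces }m\in\dot X_i\}.
\]
These finite sets are nonempty and shrink as $D$ shrinks. Hence, for fixed $m$ and $r$, they have a least common element $i(m,r)$. The function $i(\cdot,\cdot)$ is defined from parameters in $N$, so it belongs to $N$.

\begin{claim}
If $e\in\At(F_p)$ lies below $r\in\At(R)$, and $m\in A_p(e)\setminus n_p$, then $e\leq d_{i(m,r)}$.
\end{claim}
\noindent\emph{Proof of claim:}
Let $i=i(m,r)$ and $D=A_p^R$. Choose $q\leq p_D$ that selects $r$ at $m$ and forces $m\in\dot X_i$, and choose $C'\in\Sigma_R$ contained in $A_q^R$. By elementarity there is $q'\in N$ forcing $m\in\dot X_i$ such that $R\sub F_{q'}$, $n_{q'}=n_q$, $s_{q'}$ agrees with $s_q$ on $R\times n_q$, and $C'$ is contained in $A_{q'}^R$.

Now $F_p\cap F_{q'}=R$. Because $q\leq p_D$, we can choose atoms $e_l$ for $l\in[n_p,n_q)$ as the first claim requires, with $e_m=e$. For the same reason $C'(r')\setminus n_q\sub A_p^R(r')$ for every $r'\in\At(R)$, which gives the other hypothesis of that claim. So $p$ and $q'$ have a common extension selecting $e$ at $m$. It forces $m\in\dot X_i$, hence $m\in\dot y_{d_i}$, and therefore $e\leq d_i$.
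\hfill{\tiny$\square$}

\medskip

Finally, define
\[
c_i=\bigvee_{r\in\At(R)}\Big(r\wedge\big[\{m\geq n_p:i(m,r)=i\}\big]\Big).
\]
Then $c$ is a partition of $\E$ belonging to $N$. Let $e\leq r$ be an atom of $F_p$ disjoint from $d_i$. By the claim, $A_p(e)$ misses $\{m\geq n_p:i(m,r)=i\}$. Since $e\leq[A_p(e)]$, we get $e\wedge c_i=0$. Thus $c\leq d$.
\end{proof}

\section{Iterating separating posets}

We need an iteration that preserves properness and whose limit stages resemble finite support limits. Following the idea of Neeman \cite{Neeman}, which was applied to Y-proper posets in \cite{CZ}, we use finite chains of models as side conditions. The version below introduces them one limit stage at a time.

For a complete Boolean algebra $\BB$ and a countable $N\prec H_\chi$ containing it, let
\[
\textstyle g_\BB(N)=\bigwedge\big\{\bigvee(D\cap N):D\in N\text{ is dense in }\BB\big\}.
\]
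This is the truth value of ``the generic filter is $N$-generic.'' Let $\BB$ be a complete subalgebra of $\mathbb C$, with projection $\pi:\mathbb C\to\BB$. Call $(\BB,\mathbb C)$ a \emph{proper pair} if, for club many countable $N\prec H_\chi$,
\[
\pi\big(c\wedge g_{\mathbb C}(N)\big)=\pi(c)\wedge g_\BB(N)\qquad\text{for all }c\in\mathbb C\cap N.
\]
The inequality $\leq$ always holds, and it suffices to check the reverse for $c$ in a fixed dense set. The equation depends only on $N\cap\mathcal P(\mathbb C)$. So, as with properness, it then holds for every countable $N\prec H_\chi$ containing $\BB$ and $\mathbb C$, for any regular $\chi$ with $\mathcal P(\mathbb C)\in H_\chi$. Proper pairs compose, and $(\{0,1\},\mathbb C)$ is proper exactly when $\mathbb C$ is. If $\BB$ forces that $\dot\QQ$ is proper, then $(\BB,\mathrm{RO}(\BB*\dot\QQ))$ is a proper pair by the usual two-step argument.

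\begin{theorem}\label{thm:iterate}
There is a definable choice of limits at stages of countable cofinality with the following property. Suppose $\BB_0=\{0,1\}$, $\BB_{\alpha+1}=\mathrm{RO}(\BB_\alpha*\dot\QQ_\alpha)$ with $\dot\QQ_\alpha$ forced to be proper and separating, and direct limits are taken at stages of uncountable cofinality. Then for all $\alpha<\delta$,
\begin{enumerate}
\item $(\BB_\alpha,\BB_\delta)$ is a proper pair, and
\item $\BB_\delta$ forces $\PF^{V[G_\alpha]}\sep\PF^{V[G_\delta]}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We induct on $\delta$. Successor steps follow from transitivity, so let $\delta$ be a limit. Write $\pi_\alpha$ for projection to $\BB_\alpha$, $g_\alpha$ for $g_{\BB_\alpha}$, and $\BB_{<\delta}$ for $\bigcup_{\alpha<\delta}\BB_\alpha$.

\smallskip

Suppose first that $\mathrm{cf}(\delta)=\w$. Let $\chi$ be the least regular cardinal such that $H_\chi$ contains $\langle\BB_\alpha:\alpha<\delta\rangle$ and $\mathcal P(\BB_{<\delta})$. A \emph{chain} is a finite $\in$-chain $\NN$ of countable elementary submodels of $H_\chi$ containing this sequence. Let $I(\NN)$ be the set of $\alpha<\delta$ that lie in every model of $\NN$. It is cofinal in $\delta$. For $\alpha\in I(\NN)$ put $g_\alpha(\NN)=\bigwedge_{N\in\NN}g_\alpha(N)$. If $\alpha\leq\beta$ are in $I(\NN)$ and $b\in\BB_\beta$ lies in every model of $\NN$, then
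\[
\tag{$\dagger$}\pi_\alpha\big(b\wedge g_\beta(\NN)\big)=\pi_\alpha(b)\wedge g_\alpha(\NN).
\]
This follows by induction on $|\NN|$, because the top model $N$ contains $b\wedge g_\beta(\NN\setminus\{N\})$.

A \emph{thread} is a sequence $t\in\prod_{\alpha<\delta}\BB_\alpha$ with $\pi_\alpha(t_\beta)=t_\alpha$ whenever $\alpha\leq\beta$. Let $\LL$ consist of the tuples $r=(t,Z,\NN,b)$ such that:
\begin{itemize}
\item[$\circ$] $t$ is a thread, $Z\in H_\chi$ is countable, and $b\in\BB_{<\delta}$;
\item[$\circ$] $\NN$ is a chain whose models all contain $t$ and $Z$;
\item[$\circ$] the elements $r^\beta=b\wedge t_\beta\wedge g_\beta(\NN)$, for $\beta\in I(\NN)$ with $b\in\BB_\beta$, are nonzero.
\end{itemize}
A condition is extended by enlarging $\NN$ and decreasing $b$, while $t$ and $Z$ stay fixed. (These two coordinates are needed only at later stages of uncountable cofinality.) Let $\BB_\delta=\mathrm{RO}(\LL)$.

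By $(\dagger)$ the elements $r^\beta$ project onto one another, so we may define $\pi_\alpha(r)=\pi_\alpha(r^\beta)$ for any large $\beta\in I(\NN)$. This is an order preserving map onto $\BB_\alpha\setminus\{0\}$. If $0<c\leq\pi_\alpha(r)$ in $\BB_\alpha$, then replacing $b$ by $b\wedge c$ gives an extension of $r$ with image $c$. So these maps are commuting forcing projections, and they identify each $\BB_\alpha$ with a complete subalgebra of $\BB_\delta$.

\begin{claim}
Let $r=(t,Z,\NN,b)\in\LL$, $M\in\NN$, and $\beta\in I(\NN)$ with $b\in\BB_\beta$. Put $r|M=(t,Z,\NN\cap M,1)$. Suppose $q\in M$ extends $r|M$, and $\pi_\beta(r)\wedge\pi_\beta(q)\neq0$. Then $r$ and $q$ have a common extension whose projection to $\BB_\beta$ is $\pi_\beta(r)\wedge\pi_\beta(q)$.
\end{claim}
\noindent\emph{Proof of claim:}
Write $q=(t,Z,\NN',b')$. Then $\NN\cup\NN'$ is a chain. Let $u=(t,Z,\NN\cup\NN',b\wedge b')$. For large $\gamma\in I(\NN\cup\NN')$ we have $u^\gamma=b\wedge q^\gamma\wedge g_\gamma(\NN\setminus M)$. Since $q^\gamma\in M$, and $M$ is the least model of $\NN\setminus M$, equation $(\dagger)$ gives
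\[
\pi_\beta(u^\gamma)=b\wedge\pi_\beta(q)\wedge g_\beta(\NN\setminus M).
\]
This equals $\pi_\beta(r)\wedge\pi_\beta(q)$, because $\pi_\beta(q)\leq t_\beta\wedge g_\beta(\NN\cap M)$.
\hfill{\tiny$\square$}

\medskip

To prove $(1)$, let $M^*$ be a countable elementary submodel of a much larger $H_{\chi^*}$ containing $\alpha$ and all the objects above. Let $M=M^*\cap H_\chi$. Given $r_0\in\LL\cap M$, let $r_1$ be the result of adding $M$ to its chain. By $(\dagger)$, $r_1$ is a condition and $\pi_\alpha(r_1)=\pi_\alpha(r_0)\wedge g_\alpha(M)$. It therefore suffices to show that $r_1$ is $M^*$-generic.

Let $r\leq r_1$, let $D\in M^*$ be dense in $\LL$, and take $\beta$ as in the claim. The set $\{\pi_\beta(q):q\in D,\ q\leq r|M\}$ belongs to $M$ and is dense below $\pi_\beta(r|M)$. Since $\pi_\beta(r)\leq\pi_\beta(r|M)\wedge g_\beta(M)$, there is such a $q$ in $M$ with $\pi_\beta(q)\wedge\pi_\beta(r)\neq0$. By the claim, $q$ is compatible with $r$.

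To prove $(2)$, let $G\sub\LL$ be generic and let $\langle\dot X_i:i<k\rangle$ name a partition of $\w$. By density there is an $M^*$ as above, containing this name, such that $M$ occurs in a condition of $G$. For $\beta\in M\cap[\alpha,\delta)$ and $p\in G\cap M$, define in $V[G_\beta]$
\[
Y_i^{\beta,p}=\{m:\text{some }q\leq p\text{ with }\pi_\beta(q)\in G_\beta\text{ forces }m\in\dot X_i\}.
\]
There are countably many tuples $Y^{\beta,p}$, and $X_i\sub Y_i^{\beta,p}$ for each of them.

Suppose $X_i\sub A_i\in V[G_\alpha]$ for all $i$. Take $\BB_\alpha$-names $\dot A_i$ and a condition $r\in G$, with $M$ in its chain, that forces these inclusions. Take $\beta\geq\alpha$ as in the claim, and let $p=r|M$. We check that $Y_i^{\beta,p}\sub A_i$. Let $m\in Y_i^{\beta,p}$. Since $G_\beta$ is $M^*$-generic, this is witnessed by some $q\in M$. The claim gives a common extension of $q$ and $r$ with projection in $G_\beta$. This extension forces $m\in\dot A_i$. So does its projection, as $\dot A_i$ is a $\BB_\beta$-name, and hence $m\in A_i$.

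Now choose a partition of $\w$ below each $Y^{\beta,p}$ in $V[G_\beta]$. By the inductive hypothesis, each has a witness in $\PF^{V[G_\alpha]}$. The union of these witnesses is a witness for $\langle[X_i]:i<k\rangle$.

\smallskip

Now suppose that $\mathrm{cf}(\delta)>\w$, so that $\BB_{<\delta}$ is dense in $\BB_\delta$. Let $N$ be a countable elementary submodel containing $\alpha$ and the iteration, and let $0\neq b\in\BB_{<\delta}\cap N$. Put $\delta'=\sup(N\cap\delta)$. The elements $t_\beta=b\wedge g_\beta(N)$, for $\beta\in N\cap\delta$ with $b\in\BB_\beta$, determine a thread $t$ of length $\delta'$. With $Z=N\cap(\delta\cup\BB_{<\delta})$, we obtain a condition $r_0=(t,Z,\emptyset,1)$ of the poset $\LL$ at stage $\delta'$. It satisfies $r_0\leq b$ and $\pi_\alpha(r_0)=\pi_\alpha(b)\wedge g_\alpha(N)$. For $(1)$ it suffices to show that $r_0$ is $N$-generic for $\BB_\delta$.

Let $D\in N$ be dense in $\BB_{<\delta}$. Since $D\cap N\sub\BB_{\delta'}$, we need only show that each $r=(t,Z,\NN,b')\leq r_0$ is compatible with a member of $D\cap N$. Choose $\beta\in N\cap\delta$ with $b,b'\in\BB_\beta$. As $\pi_\beta(r)\leq b\wedge g_\beta(N)$, there is $d\in D\cap N$ with $d\leq b$ and $\pi_\beta(d)\wedge\pi_\beta(r)\neq0$. Choose $\gamma\in N\cap[\beta,\delta)$ with $d\in\BB_\gamma$. Every model of $\NN$ includes $Z$, so it contains $\beta$, $\gamma$ and $d\wedge t_\gamma$. By $(\dagger)$ and the inductive hypothesis,
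\begin{align*}
\pi_\beta(d\wedge r^\gamma)&=b'\wedge\pi_\beta\big(d\wedge g_\gamma(N)\big)\wedge g_\beta(\NN)\\
&=b'\wedge\pi_\beta(d)\wedge g_\beta(N)\wedge g_\beta(\NN)=\pi_\beta(d)\wedge\pi_\beta(r)\neq0.
\end{align*}
This proves $(1)$. In particular $\BB_\delta$ is proper, so every real in $V[G_\delta]$ is decided by a countable ground model subset of $\BB_{<\delta}$. It therefore appears at an earlier stage, and $(2)$ follows from the inductive hypothesis.
\end{proof}

Conclusion $(2)$ also holds for finite support iterations of separating ccc posets. Only limits of countable cofinality need comment. There, let $Y_i^\beta$ be the set of $m$ forced into $\dot X_i$ by some $q$ with $q\rest\beta\in G_\beta$. If $r\in G$ forces $\dot X_i\sub\dot A_i$, and both $r$ and $\dot A_i$ belong to stage $\beta$, then $X_i\sub Y_i^\beta\sub A_i$. Let $\beta$ range over a countable cofinal set and finish as before.

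We can now state the characterization. Fix a regular uncountable $\kappa$, and call an algebra \emph{small} if it has size less than $\kappa$. Say that $\B$ is \emph{$\kappa$-ample} if:
\begin{itemize}
\item[(A1)] $\B$ is the union of a continuous increasing chain $\langle\A_\alpha:\alpha<\kappa\rangle$ of small separating subalgebras.
\item[(A2)] Whenever $\A\sep\D$ are small, every separating embedding $\A\to\B$ extends to a separating embedding $\D\to\B$.
\end{itemize}
Since countable subalgebras are always separating, the $\aleph_1$-ample algebras are just the Parovi\v{c}enko algebras of size $\aleph_1$.

\begin{theorem}\label{thm:model}\
\begin{enumerate}
\item If $\kappa$ is supercompact, then in some proper extension $\cc=\kappa=\aleph_2$, $\PF$ is $\cc$-ample, and the forcing axiom for $\aleph_1$ dense sets holds for all proper separating posets.
\item If $\kappa=\kappa^{<\kappa}$ is uncountable and $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$, then in some ccc extension $\cc=\kappa$, $\PF$ is $\cc$-ample, and $\ax{MA}(\sigma\text{-centered})$ holds.
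\end{enumerate}
In both cases $\PF^V$ is a small separating subalgebra of $\PF$.
\end{theorem}
\begin{proof}
For $(1)$, iterate for $\kappa$ steps as in Theorem~\ref{thm:iterate}. At inaccessible $\alpha$, use the name given by a Laver function \cite{Laver} if it is forced to be a proper separating poset, and the trivial poset otherwise. Divide the remaining stages between two tasks. The first is to collapse each $\lambda<\kappa$ to $\aleph_1$ with countable conditions. The second is to force with
\[
\QQ\big(\PF^{V[G_\alpha]}\otimes_\A\D\big),
\]
where $\A\sub\PF^{V[G_\alpha]}$ and $\A\sep\D$ are small algebras in $V[G_\alpha]$ supplied by bookkeeping. This poset is defined, by Lemma~\ref{lem:basic}(3), and it is ccc and separating.

Each $\BB_\alpha$ with $\alpha<\kappa$ is small, and direct limits are taken on a stationary set. Hence $\BB_\kappa$ has the $\kappa$-cc, by the usual pressing down argument. Up to isomorphism over $\A$, every such pair $\A\sep\D$ in $V[G]$ appears with its witnesses at some stage below $\kappa$. So we can arrange that all of them are treated. Reals are added cofinally often, and $\cc=\kappa=\aleph_2$ in $V[G]$.

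The forcing axiom follows by the standard argument. Given a name $\dot\QQ$ for a proper separating poset, take a sufficiently closed supercompactness embedding $j$ that sends the Laver function to one with value $\dot\QQ$ at $\kappa$. The iteration $j(\BB_\kappa)$ begins with $\BB_\kappa*\dot\QQ$, and $j$ lifts to $V[G]$. The image of the $\QQ$-generic filter generates a filter on $j(\QQ)$ meeting the images of any $\aleph_1$ given dense sets. Elementarity gives the required filter in $V[G]$.

For (A1), let $\A_0=\{0,1\}$ and $\A_\alpha=\bigcup_{\xi<\alpha}\PF^{V[G_\xi]}$ for $\alpha>0$. If $\alpha$ is a successor or has uncountable cofinality, then $\A_\alpha$ is the algebra $\PF$ of an intermediate model. It is then separating by Theorem~\ref{thm:iterate}. If $\alpha$ has countable cofinality, use Lemma~\ref{lem:basic}(2).

For (A2), we may assume that the given embedding is an inclusion $\A\sep\PF^{V[G]}$. Suppose $\A\sep\D$ is treated at stage $\alpha$, and let $\E=\PF^{V[G_\alpha]}\otimes_\A\D$. In $V[G]$ we have $\A\sep\PF^{V[G_\alpha]}$, so $\D\sep\E$ by Lemma~\ref{lem:basic}(3). Identifying $\E$ with its generic image, we get
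\[
\D\sep\E\sep\PF^{V[G_{\alpha+1}]}\sep\PF^{V[G]}.
\]

For $(2)$, use a finite support iteration that alternates the second task with an enumeration of the small $\sigma$-centered posets. The hypothesis on $\kappa$ permits the bookkeeping and keeps the continuum below $\kappa$ at intermediate stages. The verification of (A1) and (A2) is unchanged.
\end{proof}

By Lemma~\ref{lem:examples}, the model in $(1)$ satisfies $\ax{MA}(\sigma\text{-centered})$ and the two forcing axioms named in the introduction. It satisfies \ax{PID} because the posets used to derive \ax{PID} from \ax{PFA} can be taken to be Y-proper \cite{CZ}.

\section{Building the automorphisms}

An automorphism $\Phi$ of $\PF$ is \emph{nowhere trivial} if there is no injection $h:X\to\w$, with $X\sub\w$ infinite, such that $\Phi([Y])=[h[Y]]$ for all $Y\sub X$. By a \emph{partial isomorphism} between $\kappa$-ample algebras we mean an isomorphism between small separating subalgebras. In the models of Theorem~\ref{thm:model}, every ground model automorphism is a partial isomorphism. So the next result gives part $(1)$ of the main theorem.

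\begin{theorem}\label{thm:unique}
Every partial isomorphism between $\kappa$-ample algebras extends to an isomorphism. In particular, any two $\kappa$-ample algebras are isomorphic. If $\PF$ is $\cc$-ample, then every partial isomorphism from $\PF$ to itself extends to $2^\cc$ nowhere trivial automorphisms.
\end{theorem}
\begin{proof}
Fix chains $\langle\A_\alpha\rangle$ and $\langle\A'_\alpha\rangle$ as in (A1). If the domain of a partial isomorphism is contained in $\A_\alpha$, then it is separating in $\A_\alpha$. So (A2) extends the map to a partial isomorphism with domain $\A_\alpha$. The same applies to ranges. We can thus build a continuous chain $\langle f_\xi:\xi<\kappa\rangle$ of partial isomorphisms, and increasing ordinals $\gamma_\xi$, with
\[
\mathrm{dom}\,f_\xi\sub\A_{\gamma_\xi}\sub\mathrm{dom}\,f_{\xi+1}\quad\text{and}\quad\mathrm{ran}\,f_\xi\sub\A'_{\gamma_\xi}\sub\mathrm{ran}\,f_{\xi+1}.
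\]
At a limit stage the domain and range are members of the two chains, hence separating. The union of the $f_\xi$ is the desired isomorphism.

For the last assertion, let $f:\A\to\A'$ be a partial isomorphism. By Lemma~\ref{lem:basic}(3), $\A$ is separating in its extension by one free generator. So (A2) gives $x$ and $x'$, independent of $\A$ and $\A'$ respectively, that generate separating subalgebras over them. Hence $f$ has two extensions, sending $x$ to $x'$ and to $-x'$. They differ at $a\wedge x$ for every nonzero $a\in\A$.

Enumerate the injections $h_\xi:X_\xi\to\w$ with infinite domain in type $\cc$. At step $\xi$, put $[X_\xi]$ into the domain and then make the above choice twice. Use the first choice to disagree with $h_\xi$ at $[X_\xi]\wedge x$, and leave the second one free. This produces a binary tree of height $\cc$ whose branches give distinct nowhere trivial automorphisms.
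\end{proof}

From now on, assume that $\PF$ is $\cc$-ample, and fix a chain $\langle\A_\alpha:\alpha<\cc\rangle$ as in (A1). We also assume $\cc^{<\cc}=\cc$, which holds in both our models because $\mathfrak p=\cc$.

\begin{proof}[Proof of part $(2)$ of the main theorem]
Let $U$ and $U'$ be $P_\cc$-points, viewed as ultrafilters on $\PF$. Thus every small subset of either has a lower bound in it.

Given a small $\D\sep\PF$, choose $x\in U$ strictly below some lower bound of $U\cap\D$. No nonzero member of $\D$ lies below $x$, so $d\mapsto d-x$ embeds $\D$ in $\PF\rest(-x)$. This embedding is separating. Indeed, let $b$ be a partition of $-x$, and suppose $b_i\leq d_i\in\D$ for all $i$. Then $\bigvee_id_i=1$, so some $d_i$ belongs to $U$ and lies above $x$. Hence $d$ lies above one of the finitely many partitions of $\PF$ obtained by adding $x$ to an entry of $b$. Their witnesses, restricted to $-x$, form a witness for $b$.

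Now let $f:\A\to\A'$ be a partial isomorphism with $f[U\cap\A]=U'\cap\A'$, and suppose $\A\sub\D$. Choose $x$ as above, and choose $y\in U'$ in the same way for $\A'$. Then $a\mapsto f(a)-y$ is a separating embedding of $\A$ in $\PF\rest(-y)$, which is isomorphic to $\PF$. Extend it to a separating embedding $e$ of $\D$. Define $f'$ on the algebra generated by $\D$ and $x$ by
\[
f'(x)=y\qquad\text{and}\qquad f'(d-x)=e(d).
\]
Its domain and range are separating, by the last clause of Lemma~\ref{lem:basic}(1). It extends $f$, and it still carries $U$ to $U'$. So the recursion of Theorem~\ref{thm:unique} can be carried out with maps of this kind, starting from $\{0,1\}$.
\end{proof}

For the remaining parts we construct ample algebras with extra structure, and then appeal to uniqueness.

\begin{lemma}\label{lem:build}
Suppose a continuous chain $\langle\E_\alpha:\alpha<\cc\rangle$ of small algebras is being built recursively. Suppose that at each step, given any small $\D$ with $\E_\alpha\sep\D$, we can choose $\E_{\alpha+1}$ so that $\D$ has a separating embedding into it over $\E_\alpha$. Then the construction can be carried out so that $\bigcup_\alpha\E_\alpha\cong\PF$.
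\end{lemma}
\begin{proof}
Use $\cc^{<\cc}=\cc$ to arrange the following. For every $\beta$ and every small $\D'$ with $\E_\beta\sep\D'$, the algebra treated at some step $\alpha\geq\beta$ is $\E_\alpha\otimes_{\E_\beta}\D'$. Let $\E$ be the union. It satisfies (A1) by Lemma~\ref{lem:basic}(1) and (2).

For (A2), let $\A\sep\E$ and $\A\sep\D$, with $\D$ small. Choose $\beta$ with $\A\sub\E_\beta$, and let $\D'=\E_\beta\otimes_\A\D$. Both factors are separating in $\D'$. For a suitable $\alpha$ we then have $\D\sep\D'\sep\E_\alpha\otimes_{\E_\beta}\D'\sep\E_{\alpha+1}\sep\E$. So $\E$ is $\cc$-ample, and Theorem~\ref{thm:unique} applies.
\end{proof}

\begin{proof}[Proof of part $(3)$ of the main theorem]
We use Anderson's method of infinite repetition \cite{And}. The main point is to show that the repetition exists.

\begin{claim}
For every automorphism $g$ of $\PF$ there is an automorphism $h$ such that $(\PF\times\PF,g\times h)\cong(\PF,h)$.
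\end{claim}
\noindent\emph{Proof of claim:}
Let $\PF^*$ be the quotient of $\PF^\w$ by eventual equality. The group $\mathbb Z^2$ acts on it, with $(1,0)$ applying $g$ coordinatewise and $(0,1)$ shifting sequences to the left. We build a continuous chain of small algebras $\K_\alpha$, with coherent $\mathbb Z^2$-actions and coherent equivariant homomorphisms $\varphi_\alpha:\K_\alpha\to\PF^*$. We also build a continuous increasing sequence of ordinals $\gamma_\alpha$ such that every value of $\varphi_\alpha$ has a representative in $(\A_{\gamma_\alpha})^\w$. Start with $\K_0=\{0,1\}$, and put
\[
\E_\alpha=\{(k,x)\in\K_\alpha\times(\A_{\gamma_\alpha})^\w:x\text{ represents }\varphi_\alpha(k)\}.
\]
These algebras are small and form a continuous chain. Let $z_n=(0,x)$, where $x$ is $1$ at $n$ and $0$ elsewhere, and let $I$ be the ideal generated by the $z_n$. Then $\E_\alpha\rest z_n\cong\A_{\gamma_\alpha}$ and $\E_\alpha/I\cong\K_\alpha$.

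Suppose we are given a small $\D$ with $\E_\alpha\sep\D$. By Lemma~\ref{lem:basic}(4) and (A2), there are separating embeddings $j_n:\D\rest z_n\to\PF$ over $\A_{\gamma_\alpha}$, and also $\K_\alpha\sep\D/I$. The map $d\mapsto\langle j_n(d\wedge z_n):n\in\w\rangle$ induces a homomorphism $\psi:\D/I\to\PF^*$ extending $\varphi_\alpha$.

For each $t\in\mathbb Z^2$ take a copy $\{d_t:d\in\D/I\}$ of $\D/I$. Let $\K_{\alpha+1}$ be the free product of these copies amalgamated over $\K_\alpha$, where $k_t$ is identified with $t\cdot k$ for $k\in\K_\alpha$. Extend the action by $u\cdot d_t=d_{u+t}$, and put $\varphi_{\alpha+1}(d_t)=t\cdot\psi(d)$. Adjoining the copies one at a time and using Lemma~\ref{lem:basic}, we see that the copy indexed by $0$ is separating in $\K_{\alpha+1}$. Choose $\gamma_{\alpha+1}$ as required, and so that $\A_{\gamma_{\alpha+1}}$ includes the ranges of the $j_n$. Then
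\[
d\mapsto\big((d/I)_0,\langle j_n(d\wedge z_n):n\in\w\rangle\big)
\]
embeds $\D$ in $\E_{\alpha+1}$ over $\E_\alpha$. This embedding is separating by Lemma~\ref{lem:basic}(4).

By Lemma~\ref{lem:build} we may assume that $\E=\bigcup_\alpha\E_\alpha$ is isomorphic to $\PF$. It consists of all pairs $(k,x)$ such that $k$ lies in some $\K_\alpha$ and $x\in\PF^\w$ represents $\varphi_\alpha(k)$. Define $h(k,x)=((1,0)\cdot k,\,g\circ x)$. The map
\[
(k,x)\mapsto\big(x_0,\ ((0,1)\cdot k,\langle x_{n+1}:n\in\w\rangle)\big)
\]
is an isomorphism $\E\to\PF\times\E$ that carries $h$ to $g\times h$.
\hfill{\tiny$\square$}

\medskip

Say that an automorphism is \emph{supported on} $a$ if it is the identity below $-a$. Let $H$ be a nontrivial normal subgroup of $\mathrm{Aut}(\PF)$, and let $0<a<1$. Some member of $H$ moves a nonzero element to a disjoint one. After conjugating, we find $f\in H$ with $a\wedge f(a)=0$. If $u$ and $v$ are supported on $a$, then $fu^{-1}f^{-1}$ commutes with both, so $[u,v]=[[u,f],v]\in H$.

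Let $g$ be supported on some $a$ with $0<a<1$. Choose nonzero $b$ and $c$ such that $a,b,c$ are disjoint and $a\vee b\vee c<1$. By the claim there is an $h$ supported on $b$ such that $gh$ below $a\vee b$ is isomorphic to $h$ below $b$. Let $v$ map $b$ onto $a\vee b$ by such an isomorphism, map $a\vee c$ onto $c$, and be the identity elsewhere. Then $vhv^{-1}=gh$. So $g=[v,h]$, which lies in $H$ by the previous paragraph.

Finally, let $g$ be any automorphism other than the identity. Choose $a\neq0$ with $a\wedge g(a)=0$ and $a\vee g(a)<1$. Let $\tau$ exchange $a$ and $g(a)$ by means of $g$ and $g^{-1}$, and be the identity elsewhere. Both $\tau$ and $\tau g$ are supported on elements other than $1$. So both lie in $H$, and therefore $g\in H$.
\end{proof}

\begin{proof}[Proof of part $(4)$ of the main theorem]
We first show that every algebra $\B$ satisfying (A1) for $\kappa=\cc$ embeds in $\PF$. Let $\langle\B_\alpha\rangle$ be its chain, and apply Lemma~\ref{lem:build} while keeping $\B_\alpha\sub\E_\alpha$. Given $\D$, take $\E_{\alpha+1}=\B_{\alpha+1}\otimes_{\B_\alpha}\D$. Then $\D\sep\E_{\alpha+1}$ by Lemma~\ref{lem:basic}(3), as required.

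The free product $\PF\otimes\PF$ satisfies (A1), because Lemma~\ref{lem:basic}(3) gives
\[
\A_\alpha\otimes\A_\alpha\sep\A_\alpha\otimes\PF\sep\PF\otimes\PF.
\]
By Stone duality, $\w^*$ maps onto $\w^*\times\w^*$.

It remains to check (A1) for the Lebesgue measure algebra $\mathfrak M$. For club many small $M\prec H_\chi$, the algebra $M\cap\PF$ is one of the $\A_\alpha$. It suffices to show that $M\cap\mathfrak M\sep\mathfrak M$ for such $M$. The set of $u\in\mathfrak M^k$ with $\bigvee_iu_i\neq1$ is open in the measure metric. So it is the union of a sequence in $M$ of open boxes $\prod_{i<k}U_{m,i}$, $m\in\w$.

Let $b$ be a partition of $\mathfrak M$, and let $X_i$ be the set of $m$ such that $U_{m,i}$ has no element above $b_i$. These sets cover $\w$. If $b\leq u\in M$, then the sets $A_i^u=\{m:u_i\notin U_{m,i}\}$ lie in $M$ and contain the $X_i$. Since $M\cap\PF\sep\PF$, there are countably many partitions $C\in M$ of $\w$ such that each of these tuples $A^u$ contains one of them.

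For such a $C$, let $K_i=\mathfrak M\setminus\bigcup_{m\in C_i}U_{m,i}$ and $c_i=\bigwedge K_i\in M$. No tuple from $\prod_iK_i$ lies in one of the boxes, so every such tuple has join $1$. By distributivity, $\bigvee_ic_i=1$. If $A^u$ contains $C$, then $u_i\in K_i$ for all $i$, and so $c\leq u$. Choosing a partition in $M$ below each $c$ gives a witness for $b$.
\end{proof}

We end by noting a limitation. Our model satisfies Martin's Axiom only for separating ccc posets. An arbitrary ccc poset may fill a gap that is not countably separated, and nothing in our argument allows the image of such a gap under an automorphism to be filled as well.

\begin{question}
Does $\ax{PID}+\ax{MA}_{\aleph_1}$ imply that every automorphism of $\mathcal P(\w)/\mathrm{Fin}$ is trivial?
\end{question}

\end{document}
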